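\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\e}{\epsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\step}[1]{\vspace{3mm}\noindent\emph{#1}\par\vspace{2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The evasiveness of a subgraph-closed class of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A property of $n$-vertex graphs is evasive if every algorithm that decides it must, in the worst case, inspect all pairs of vertices. We show that every nontrivial subgraph-closed class of graphs is evasive for all large $n$, as the Aanderaa--Karp--Rosenberg conjecture predicts. This includes the property of having no subgraph isomorphic to a given graph. The main new ingredient is a theorem of Goldbach type, which splits $n$ into a bounded number of parts with a prescribed arithmetic structure. The general case uses the Poisson--Dirichlet law for shifted primes, from a recent preprint. Without that input we obtain the same conclusion for all classes of bounded chromatic number, and an asymptotically sharp bound for all classes.
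\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A class $\C$ of finite simple graphs is \emph{subgraph-closed} if it contains every graph isomorphic to a subgraph of one of its members. We call such a class \emph{nontrivial} if it contains all edgeless graphs and omits at least one graph. Let $\C_n$ be the set of members of $\C$ on a fixed set of $n$ vertices. Write $D(\C_n)$ for the least number of questions of the form ``is $\{y,z\}$ an edge?'' that a deterministic algorithm needs, in the worst case, to decide membership of $\C_n$. We say that $\C_n$ is \emph{evasive} if
\[
D(\C_n)=\binom{n}{2}.
\]
For instance, being edgeless is evasive, since a single uninspected pair could be an edge.

The Aanderaa--Karp--Rosenberg conjecture asserts that every non-constant property of $n$-vertex graphs that is preserved by isomorphisms and by the deletion of edges is evasive. Kahn, Saks and Sturtevant \cite{KSS} proved this when $n$ is a prime power, and Scheidweiler and Triesch \cite{ST} showed that $n^2/3-o(n^2)$ questions are needed for every $n$. Our main result establishes the conjecture, for large $n$, for each property that is also preserved by the deletion of vertices.

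\begin{theorem}\label{t:main}
Let $\C$ be a nontrivial subgraph-closed class of graphs. Then $\C_n$ is evasive for all sufficiently large $n$.
\end{theorem}

This was known for several kinds of classes. Bollob\'as \cite{Bol} treated the class of graphs with no $K_h$, and Triesch \cite{Tri} treated properties of which every member is bipartite. Chakrabarti, Khot and Shi \cite{CKS} dealt with minor-closed classes. Babai, Banerjee, Kulkarni and Naik \cite{BBKN} extended this to classes closed under topological subgraphs, and Shparlinski \cite{Shp} to classes whose $n$-vertex members have at most $n^{5/4-\e}$ edges.

The best known open case has been that of a single forbidden subgraph.

\begin{corol}\label{c:H}
For every $h$ there is an integer $n_0(h)$ with the following property. If $H$ is a graph with $h$ vertices and at least one edge, then containing a subgraph isomorphic to $H$ is an evasive property of $n$-vertex graphs for all $n \geqs n_0(h)$.
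\end{corol}

For this property, evasiveness was proved in \cite{CKS} for a set of integers $n$ of positive density. In \cite{BBKN} one finds the lower bound $\binom{n}{2}-O(1)$ for all $n$, and the statement of evasiveness for almost all $n$. These are the results recorded in the recent account \cite[Section 1]{SW}. The conclusion of Corollary \ref{c:H} is obtained in \cite{BBKN} under a weak form of Chowla's conjecture on the least prime in a progression: for each $\e>0$ there should be infinitely many primes $r$ such that the odd part of $r-1$ is at most $r^{\e}$.

We need different information about primes. Let $P^+(m)$ be the largest prime divisor of $m$. Call a real number $\theta \in (1/2,1)$ \emph{admissible} if
\[
\liminf_{x \to \infty} \frac{\log x}{x}\,\#\{r \leqs x \,:\, r \mbox{ prime},\; P^+(r-1)>r^{\theta}\}>0.
\]
Fouvry \cite{Fou} proved that $2/3$ is admissible. The Poisson--Dirichlet law for the prime factors of $r-1$ implies that every $\theta \in (1/2,1)$ is admissible. This law was known to follow from the Elliott--Halberstam conjecture \cite{BR}, and an unconditional proof is given in the 2026 preprint \cite{OAI}.

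Theorem \ref{t:main} and Corollary \ref{c:H} rely on that preprint, which to our knowledge has not yet been refereed. It is used only to supply an admissible $\theta$: for a class omitting $K_h$ we take $\theta=1-1/(4h)$. The remaining results do not depend on it, and for this reason we state the following cases separately.

\begin{theorem}\label{t:classical}
Let $\C$ be a nontrivial subgraph-closed class and let $n$ be sufficiently large.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If the members of $\C$ have bounded chromatic number, then $\C_n$ is evasive.
\item[{\rm (ii)}] In all cases, $D(\C_n) \geqs \binom{n}{2}-2n^{1.05}$.
\end{itemize}
\end{theorem}

Part (i) applies, for example, to the graphs that admit a homomorphism to a given graph.

Our approach is modelled on the proof by Burness, Liebeck and Shalev \cite{BLS} that alternating groups have bounded depth. They use the ternary Goldbach theorem to cut $n$ points into a \emph{bounded} number of blocks, each of a size that supports a suitable $2$-transitive group. We also cut the vertex set into a bounded number of blocks. The sizes are chosen so that each block supports a group whose invariant graphs are either edgeless or outside $\C$. This turns a question about $n$ vertices into one about a bounded number of vertices.

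The groups we use come from \cite{CKS, BBKN}, and Vinogradov's three primes theorem already appears in the work on sparse graphs in \cite{BBKN}. However, the conditional proof of Corollary \ref{c:H} in \cite{BBKN} uses an unbounded number of blocks of bounded size. When infinitely many subgraphs are forbidden, the blocks have to be very large compared with their number (see Remark \ref{r:fast}). The following result, which may be of independent interest, provides such blocks.

\begin{theorem}\label{t:gold}
Let $\theta$ be admissible and let $T$ be an odd positive integer. There is a constant $K$ such that for every sufficiently large integer $n$ there are primes $p>q>n^{1/K}$ and a decomposition
\begin{equation}\label{e:dec}
n=jp+m_1+\cdots+m_s
\end{equation}
with the following properties:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $j,s \geqs 1$, $\,j+s \leqs K$ and $j+s \equiv 1 \pmod{T}$;
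\item[{\rm (ii)}] each $m_i$ exceeds $1$, and $m_1\cdots m_s$ is squarefree;
\item[{\rm (iii)}] every prime divisor $r$ of $m_1 \cdots m_s$ satisfies $r \equiv 1 \pmod{q}$ and $r^{\theta}<q$.
\end{itemize}
\end{theorem}

Section \ref{s:prel} collects lemmas on fixed points, blow-ups, Cayley graphs and sums of integers. The results stated above are proved in Section \ref{s:proofs}, starting with Theorem \ref{t:gold}. We write $e(F)$ for the number of edges of a graph $F$, $\Z_m$ for $\Z/m\Z$, $\varphi$ for Euler's function and $\omega(m)$ for the number of distinct prime divisors of $m$. Logarithms are natural unless a base is shown.

\section{Preliminaries}\label{s:prel}

The topological input is the following combination of results of Kahn, Saks and Sturtevant \cite{KSS} and Oliver \cite{Oli}. Evasiveness of a family of subsets of a finite set $E$ is defined as above, the questions now being about the elements of $E$.

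\begin{lem}\label{l:top}
Let $\Delta$ be a non-empty family of subsets of a finite set $E$, closed under taking subsets. Let $\Gamma$ be a finite group acting on $E$ and preserving $\Delta$, and suppose that $\Gamma$ has a normal $p$-subgroup with cyclic quotient, for some prime $p$. Let $\Delta^{\Gamma}$ be the set of $\Gamma$-invariant members of $\Delta$, and for $G \in \Delta^{\Gamma}$ let $o(G)$ be the number of $\Gamma$-orbits on $G$. If
\[
\sum_{G \in \Delta^{\Gamma}}(-1)^{o(G)} \ne 0,
\]
then $\Delta$ is evasive.
\end{lem}

\begin{proof}
If $\Delta$ is not evasive, then it is a contractible simplicial complex by \cite{KSS}. By \cite{Oli}, the fixed point set of $\Gamma$ then has Euler characteristic $1$. This set is homeomorphic to the complex whose faces are the sets of $\Gamma$-orbits with union in $\Delta$. The displayed sum includes the empty face, so it equals $0$.
\end{proof}

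Let $F$ be a graph on $\{1,\ldots,k\}$. For positive integers $n_1,\ldots,n_k$, the \emph{blow-up} $F(n_1,\ldots,n_k)$ is obtained by replacing each vertex $i$ by an independent set of size $n_i$, and each edge by a complete bipartite graph. Given a nontrivial subgraph-closed class $\C$, let $\C^*$ be the class of graphs all of whose blow-ups lie in $\C$. Then $K_1 \in \C^* \subseteq \C$, and $\C^*$ is closed under subgraphs and blow-ups.

There are finitely many graphs $F$ on $\{1,\ldots,k\}$, and each one outside $\C^*$ has a blow-up outside $\C$. Hence there is an integer $\beta(k)$, depending on $\C$, such that
\begin{equation}\label{e:beta}
F(n_1,\ldots,n_k) \in \C \iff F \in \C^* \qquad \mbox{whenever } n_1,\ldots,n_k \geqs \beta(k).
\end{equation}

\begin{rem}\label{r:fast}
The function $\beta$ may have to grow arbitrarily fast. Take any increasing sequence $N_3,N_5,N_7,\ldots$ and forbid, for each odd $k \geqs 3$, the blow-up $C_k(N_k,\ldots,N_k)$ of the $k$-cycle. For the resulting class, \eqref{e:beta} forces $\beta(k) \geqs N_k$.
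\end{rem}

Set
\[
b(k)=\sum_{F \in \C^*_k}(-1)^{e(F)}.
\]
For classes defined by one forbidden subgraph, the next result is the main lemma of \cite{CKS}. It holds in general, and we include a proof.

\begin{lem}\label{l:par}
There is an odd integer $T \geqs 3$ such that $b(k)$ is odd for all positive integers $k \equiv 1 \pmod{T}$.
\end{lem}

\begin{proof}
Choose a power of two $a \geqs 2$ such that the complete graph on $2^a$ vertices is not in $\C$, and put $T=2^a-1$. For a graph $F$ on $\{1,\ldots,k\}$ and integers $i_1,\ldots,i_k \geqs 0$, let $F[i_1,\ldots,i_k]$ be obtained by replacing each vertex $t$ by a clique of size $2^{i_t}$, and each edge by a complete bipartite graph. Define a linear map $\psi:\F_2[x_0,x_1,\ldots] \to \F_2$ by $\psi(1)=0$ and
\[
\psi(x_{i_1}\cdots x_{i_k})=\#\{F \,:\, F[i_1,\ldots,i_k] \in \C^*\} \bmod 2.
\]
The right side does not depend on the order of the indices. Note that $\psi(x_0^k) \equiv b(k) \pmod 2$ and $\psi(x_0)=1$.

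Let $f$ be a monomial. The choice of $a$ gives $\psi(x_af)=0$. We claim that
\[
\psi(x_i^2f)=\psi(x_{i+1}f)+\psi(x_if).
\]
The transposition of the two vertices corresponding to $x_i^2$ permutes the graphs counted on the left. So we need only count those it fixes, in which the two vertices have the same neighbours among the remaining vertices. If the two vertices are adjacent, their cliques merge into a clique of size $2^{i+1}$, and these graphs contribute $\psi(x_{i+1}f)$. If they are not, then deleting one of the two cliques does not affect membership of $\C^*$, because the original graph is a subgraph of a blow-up of the smaller one. These graphs contribute $\psi(x_if)$, and the claim follows.

Thus $\psi$ vanishes on the ideal $I$ generated by $x_a$ and all the elements $x_i^2+x_i+x_{i+1}$. Let $\Phi$ be the squaring map of the quotient ring, which is additive. Since $a$ is a power of two, we have
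\[
0=x_a=(\Phi+1)^a x_0=(\Phi^a+1)x_0=x_0^{T+1}+x_0
\]
modulo $I$. Hence $\psi(x_0^k)=\psi(x_0)=1$ if $k \equiv 1 \pmod T$.
\end{proof}

We now describe the graphs that arise inside the blocks. Let $q$ be a prime, and let $m>1$ be a squarefree integer whose prime divisors are all congruent to $1$ modulo $q$. Put
\[
Q(m)=\{u \in \Z_m \,:\, u^q=1\} \cong \prod_{r \mid m}Q(r),
\]
a multiplicative group of order $q^{\omega(m)}$. For $0 \ne v \in \Z_m$, let $X(m,v)$ be the graph on $\Z_m$ in which $y$ and $z$ are adjacent if $z-y \in \pm vQ(m)$. For $m$ prime this is a generalized Paley graph, and cliques in these graphs are used in \cite[Section 3]{BBKN}.

\begin{lem}\label{l:paley}
Let $\theta \in (1/2,1)$ and suppose that $r^{\theta}<q$ for every prime divisor $r$ of $m$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] The chromatic number of $X(m,v)$ is at least $q^{1-1/(2\theta)}$.
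\item[{\rm (ii)}] If $h \geqs 2$, $\theta=1-1/(4h)$ and $q$ is sufficiently large in terms of $h$, then $X(m,v)$ contains $K_h$.
\end{itemize}
\end{lem}

\begin{proof}
If $v$ has additive order $m'$, then the subgraph induced on the multiples of $v$ is isomorphic to $X(m',1)$. So we may assume that $v=1$.

For a prime $r \mid m$ and $a \in \Z_r$, set $\eta(a)=\sum_{u \in Q(r)}\exp(2\pi i au/r)$. Then $\sum_a|\eta(a)|^2=rq$ and $\eta$ is constant on the cosets of $Q(r)$, so $|\eta(a)| \leqs \sqrt{r}$ for $a \ne 0$. By the Chinese Remainder Theorem, the sum over $Q(m)$ of any nontrivial additive character of $\Z_m$ has absolute value at most $\e|Q(m)|$, where $\e=\max_{r \mid m}\sqrt{r}/q$. Let $U \subseteq \Z_m$ have density $\alpha=|U|/m$. Expanding in characters and applying Parseval's identity gives
\begin{equation}\label{e:mix}
\#\{(y,z) \in U^2 \,:\, z-y \in Q(m)\} \geqs |Q(m)|\,|U|\,(\alpha-\e).
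\end{equation}
So an independent set has density at most $\e \leqs q^{1/(2\theta)-1}$, which proves (i).

For (ii), we find $y_1,\ldots,y_h \in \Z_m$ with $y_t-y_i \in Q(m)$ whenever $i<t$. By the Chinese Remainder Theorem we may take $m=r$ to be prime. Put $\rho=q/r>r^{-1/(4h)}$. Then $\e<r^{-3/8}$, so $(\rho/2)^h \geqs 2\e$ when $q$ is large. Set $U_0=\Z_r$. Suppose that $i \leqs h$ and that $U_{i-1}$ has density at least $(\rho/2)^{i-1}$. By \eqref{e:mix} there is $y_i \in U_{i-1}$ such that $U_i=U_{i-1} \cap (y_i+Q(r))$ has density at least $(\rho/2)^i$. This produces the required elements.
\end{proof}

Next we list the results we need from number theory.

\begin{prop}\label{p:adm}
\mbox{}
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] {\rm \cite{Fou}} The number $2/3$ is admissible.
\item[{\rm (ii)}] {\rm \cite{OAI}} Every $\theta \in (1/2,1)$ is admissible.
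\end{itemize}
\end{prop}

\begin{proof}
Part (i) is proved in \cite{Fou} with the larger exponent $0.6687$. For (ii), let $r$ be a uniformly random prime in $[3,x]$. By \cite[Theorem 1.1]{OAI}, as $x \to \infty$ the ratio $\log P^+(r-1)/\log(r-1)$ converges in distribution to the largest component of a Poisson--Dirichlet sequence with parameter one. That component exceeds any given $\theta'<1$ with positive probability. Now take $\theta'>\theta$.
\end{proof}

\begin{prop}\label{p:nt}
\mbox{}
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] Let $a_1,a_2,b_1,b_2$ be integers with $E=|a_1a_2(a_1b_2-a_2b_1)| \ne 0$, and let $y \geqs 2$. The number of positive integers $l \leqs y$ such that $a_1l+b_1$ and $a_2l+b_2$ are both prime is $O\big((E/\varphi(E))^2\,y/\log^2y\big)$, with an absolute implied constant.
\item[{\rm (ii)}] For each $\eta>0$ there are positive integers $u_0$ and $d$ such that the following holds for all large $N$. If $V \subseteq \{1,\ldots,N\}$ and $|V| \geqs \eta N$, then the set of sums of $u_0$ elements of $V$ (with repetition allowed) contains an arithmetic progression with $N$ terms and difference $d$.
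\item[{\rm (iii)}] There is a positive integer $\Lambda$ such that every invertible residue class modulo an integer $M \geqs 2$ contains a prime $p \leqs M^{\Lambda}$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is a standard upper bound sieve (see \cite[Chapter 2]{HR}), and (iii) is Linnik's theorem \cite{Lin}. For (ii), S\'ark\"ozy \cite{Sar} proves that there is an integer $w=w(\eta)$ such that, for some $l \leqs w$, the sums of $l$ elements of $V$ contain an $N$-term progression with positive difference at most $w$. By adding together $(w!)^2/l$ copies of this progression, we get the assertion with $d=w!$ and $u_0=d^2$.
\end{proof}

In the proof of Theorem \ref{t:gold} we first construct sums whose terms share many prime factors. The last lemma of this section removes the common factors. It uses basic properties of the Shannon entropy $\Ent$ and mutual information $\mathbf{I}$, for which we refer to \cite[Chapter 2]{CT}. The entropy increments in the proof are familiar from the theory of random walks \cite{KV}, and small mutual information is exploited in the same way as in \cite{Tao}.

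\begin{lem}\label{l:ent}
Let $k,C$ be positive integers and let $\gamma>0$. There is a positive integer $w$ such that the following holds for all large $x$. Let $Z_1,\ldots,Z_k$ be random integers in $[2,x^C]$, not necessarily independent, such that
\[
\Prob(Z_i \mbox{ is not squarefree}) \leqs x^{-\gamma} \quad \mbox{and} \quad \Prob(r \mid Z_i) \leqs x^{-\gamma}
\]
for all $i$ and all primes $r$. Then there is an integer $W$ such that, with probability at least $9/10$, the number $W+Z_1+\cdots+Z_k$ is a sum of $kw$ integers with squarefree product, each of which is a possible value of some $Z_i$.
\end{lem}

\begin{proof}
Take $w \geqs 40kC/\gamma$. Consider a random $k \times w$ array $(Z_{it})$ with independent entries, where $Z_{it}$ has the same distribution as $Z_i$. Let $\nu$ be the distribution of its vector of row sums. Call a vector in $\Z^k$ \emph{good} if it is the vector of row sums of some possible value of the array whose entries have squarefree product, and let $\mathcal{B}$ be the set of all other vectors. An entry has at most $C\log_2x$ prime divisors, so
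\begin{equation}\label{e:nu}
\nu(\mathcal{B}) \leqs kw\,x^{-\gamma}+(kw)^2(C\log_2x)\,x^{-\gamma} \leqs x^{-\gamma/2}.
\end{equation}

Now take the array to be independent of $(Z_1,\ldots,Z_k)$, and set
\[
W_i=Z_{i2}+\cdots+Z_{iw}, \qquad S_i=Z_i+W_i.
\]
Let $\mu$ be the distribution of $(S_1,\ldots,S_k)$, and observe that $\nu$ is the product of the marginals of $\mu$. Each $S_i$ is a sum of $w$ independent, identically distributed terms. By independence, the mutual informations of these terms with $S_i$ add up to at most $\Ent(S_i)$, and by symmetry they are equal. Therefore
\[
\Ent(S_i)-\Ent(W_i)=\mathbf{I}(Z_i;S_i) \leqs \frac{\Ent(S_i)}{w} \leqs \frac{\log(wx^C)}{w}.
\]
We also have
\[
\Ent(S_1,\ldots,S_k) \geqs \Ent(S_1,\ldots,S_k \mid Z_1,\ldots,Z_k)=\sum_i\Ent(W_i).
\]
Hence the relative entropy of $\mu$ with respect to $\nu$ satisfies
\[
{\rm KL}(\mu\,\|\,\nu)=\sum_i\Ent(S_i)-\Ent(S_1,\ldots,S_k) \leqs \frac{k}{w}\log(wx^C).
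\]
The data processing inequality, applied to the indicator function of $\mathcal{B}$, gives
\[
\mu(\mathcal{B})\log(1/\nu(\mathcal{B})) \leqs {\rm KL}(\mu\,\|\,\nu)+\log 2
\]
(if $\nu(\mathcal{B})=0$, then $\mu(\mathcal{B})=0$). By \eqref{e:nu}, it follows that $\mu(\mathcal{B}) \leqs 2kC/(\gamma w)+o(1) \leqs 1/10$.

Since $(W_1,\ldots,W_k)$ is independent of $(Z_1,\ldots,Z_k)$, it has a value $(w_1,\ldots,w_k)$ such that $(Z_1+w_1,\ldots,Z_k+w_k)$ is good with probability at least $9/10$. Take $W=w_1+\cdots+w_k$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:gold}}

Let $x$ be a large real number, which will be chosen in terms of $n$ in Step 5. All constants below, including implied ones, depend only on $\theta$ and $T$.

\step{Step 1. The choice of $q$.}

We claim that there are constants $c,\delta \in (0,1/2)$ such that for every large $x$ there are a prime $q \in [x^{1/3},x^{1-\delta}]$ and a set $R$ of primes in $[cx,x]$ with
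\begin{equation}\label{e:R}
|R| \geqs \frac{cx}{q\log x}, \qquad r \equiv 1 \!\!\pmod q \;\mbox{ and }\; r^{\theta}<q \;\mbox{ for all } r \in R.
\end{equation}

As $\theta$ is admissible, at least $c_1x/\log x$ primes $r \leqs x$ satisfy $P^+(r-1)>r^{\theta}$, for some constant $c_1>0$. If $P^+(r-1)>x^{1-\delta}$, then $r=al+1$ with $l$ prime and $a<x^{\delta}$. By Proposition \ref{p:nt}(i), the number of such $r$ is
\[
\ll \frac{x}{\log^2x}\sum_{a<x^{\delta}}\frac{a}{\varphi(a)^2} \ll \frac{(1+\delta\log x)\,x}{\log^2x},
\]
uniformly for $0<\delta<1/2$. Discard these primes, and also those below $cx$. If $\delta$ and $c \leqs c_1/4$ are small enough, then at least $c_1x/(2\log x)$ primes remain, and each has $P^+(r-1) \in [x^{1/3},x^{1-\delta}]$. The reciprocals of the primes in this interval sum to less than $2$. So some prime $q$ in the interval is equal to $P^+(r-1)$ for at least $c_1x/(4q\log x)$ of the remaining primes $r$, and the claim follows.

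Set $L=\lfloor x/q \rfloor \geqs x^{\delta}/2$, and partition $R$ into sets $R_0,R_1,R_2$, each of size at least $|R|/4$.

\step{Step 2. A progression of sums of primes.}

Here we follow Schnirelmann's method. Fix $i \in \{1,2\}$ and put
\[
A=\{(r-1)/q \,:\, r \in R_i\} \subseteq \{1,\ldots,L\},
\]
so that $|A| \gg L/\log L$. For $1 \leqs v \leqs 2L$, let $\tau(v)$ be the number of pairs in $A \times A$ with sum $v$. Proposition \ref{p:nt}(i) applies to the forms $ql+1$ and $q(v-l)+1$ with $E=q^3(qv+2)$, and it gives
\[
\tau(v) \ll \left(\frac{qv+2}{\varphi(qv+2)}\right)^2\frac{L}{\log^2L}.
\]
We have $(N/\varphi(N))^4 \ll \sum_{f \mid N}4^{\omega(f)}/f$ for all $N \geqs 1$. Since $q$ is an odd prime, a given integer $f$ divides $qv+2$ for at most $2L/f+1$ values of $v$. Hence
\[
\sum_v\tau(v)^2 \ll \frac{L^2}{\log^4L}\sum_{f \leqs 3x}\frac{4^{\omega(f)}}{f}\left(\frac{2L}{f}+1\right) \ll \frac{L^2(L+\log^4x)}{\log^4L} \ll \frac{L^3}{\log^4L}.
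\]
Let $V=\{v : \tau(v) \geqs L^{1/2}\}$. Then
\[
\sum_{v \in V}\tau(v) \geqs |A|^2-2L^{3/2} \gg L^2/\log^2L,
\]
so $|V| \gg L$ by the Cauchy--Schwarz inequality.

Apply Proposition \ref{p:nt}(ii) with $N=2L+1$. This yields constants $u_0$ and $d$, the same for $i=1$ and $i=2$, and an integer $v_0$ such that $v_0+dz$ is a sum of $u_0$ elements of $V$ for every integer $z$ with $|z| \leqs L$. For each summand $v$, choose uniformly at random one of the $\tau(v)$ ways of writing $qv+2$ as an ordered sum of two primes in $R_i$. Setting $u=2u_0$ and $a_i=u+qv_0$, we obtain the following statement.

\begin{itemize}
\item[$(*)$] For each integer $z$ with $|z| \leqs L$, there are random primes $r_1,\ldots,r_u \in R_i$ whose sum is always $a_i+qdz$, and which satisfy $\Prob(r_t=r) \leqs L^{-1/2}$ for all $t$ and $r$.
\end{itemize}

\step{Step 3. A longer progression of sums of products.}

Let $\Lambda$ be as in Proposition \ref{p:nt}(iii), and define
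\[
J=\lceil 1/\delta \rceil, \quad C=(J+1)\Lambda+6, \quad g=2qd, \quad M=g^J, \quad Y=g^{C-J}L^C.
\]
For large $x$ we have $g \leqs L^J$ and $gL \geqs 3x/2$, so
\begin{equation}\label{e:span}
MY=(gL)^C \geqs 8x^C.
\end{equation}

For $e \geqs 1$ and any integers $z_1,\ldots,z_e$, we have the polarization identity
\begin{equation}\label{e:pol}
(2a_i)^e+g^ez_1\cdots z_e=2\sum_{\substack{\e_1,\ldots,\e_e=\pm1 \\ \e_1\cdots\e_e=1}}\;\prod_{t=1}^e(a_i+\e_tqdz_t).
\end{equation}
Indeed, on the right the product of the signs $\e_t$ over any non-empty proper set of indices sums to zero. Suppose that $0 \leqs z_t \leqs L$ for all $t$. Replace each factor on the right by a sum of $u$ random primes as in $(*)$, independently for different factors, and multiply out. This expresses the left side of \eqref{e:pol} as a sum of $(2u)^e$ terms, each a product of $e$ independent random primes in $R_i$.

By its expansion in base $L$, every integer $y_e \in [0,L^e)$ is a sum of $e$ products $z_1\cdots z_e$ with $0 \leqs z_t \leqs L$. Thus $e(2a_i)^e+g^ey_e$ is a sum of $e(2u)^e$ terms of the above kind. Next, every integer $y \in [0,Y)$ can be written as
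\[
y=\sum_{e=J}^Cg^{e-J}y_e,
\]
where $0 \leqs y_e<g \leqs L^e$ for $e<C$, and $0 \leqs y_C<L^C$. Put
\[
k_0=\sum_{e=J}^Ce(2u)^e, \qquad a_i'=\sum_{e=J}^Ce(2a_i)^e.
\]
For each such $y$ we now have random integers $Z_1,\ldots,Z_{k_0}$ with
\begin{equation}\label{e:Z}
a_i'+My=Z_1+\cdots+Z_{k_0}.
\end{equation}
Each $Z_t$ is a product of between $J$ and $C$ independent random primes in $R_i$, none of which takes any value with probability greater than $L^{-1/2}$. So $Z_t \in [2,x^C]$, and the probability that $Z_t$ is not squarefree, or that it is divisible by a given prime, is at most $C^2L^{-1/2} \leqs x^{-\delta/3}$.

\step{Step 4. Removing common factors.}

For $R' \subseteq R$, call an integer an \emph{$s$-sum over $R'$} if it has the form $m_1+\cdots+m_s$, where $2 \leqs m_t \leqs x^C$ for all $t$, and $m_1\cdots m_s$ is a product of distinct primes in $R'$.

Choose the integer $y \in [0,Y)$ uniformly at random, and then choose $Z_1,\ldots,Z_{k_0}$ as in \eqref{e:Z}. The hypotheses of Lemma \ref{l:ent} hold with $k=k_0$ and $\gamma=\delta/3$. So there are a constant $w$ and an integer $B_i$ such that $B_i+My$ is a $k_0w$-sum over $R_i$ for all but at most $Y/10$ of the integers $y \in [0,Y)$.

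Note that $Y$ is even. An integer $y \in [Y/2,Y)$ has more than $Y/2$ representations $y=y'+y''$ with $y',y'' \geqs 0$. In at least one of them, $y'$ is not exceptional for $i=1$ and $y''$ is not exceptional for $i=2$. Set $s_0=2k_0w$ and $B=B_1+B_2+MY/2$. Since $R_1$ and $R_2$ are disjoint, \eqref{e:span} gives the following.

\begin{itemize}
\item[$(**)$] Every integer $N \in [B,B+3x^C]$ with $N \equiv B \pmod M$ is an $s_0$-sum over $R_1 \cup R_2$.
\end{itemize}

Taking $N=B$, we see that $0 \leqs B \leqs s_0x^C$.

\step{Step 5. The choice of $p$.}

The constants $s_0$ and $C$ do not depend on $x$. Given a large integer $n$, we may therefore define $x$ by $n=(s_0+2)x^C$. Then $2x^C \leqs n-B \leqs (s_0+2)x^C$. Repeatedly subtract from $n$ a product of $C$ primes in $R_0$, never using a prime twice. Each product lies in $[c^Cx^C,x^C]$. So after $s_1$ subtractions, where $0 \leqs s_1 \leqs s_0c^{-C}$, we reach an integer $n'$ with
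\[
2x^C \leqs n'-B \leqs 3x^C.
\]

It remains to correct the residue class. Put $d_1=T(2d)^J$, so that $M$ divides $d_1q^J$. We may assume that $q>d_1$. Since $|R_0| \to \infty$, there is an invertible class $a$ modulo $d_1$ that contains at least $3d_1$ unused primes of $R_0$. Choose integers $t_0$, $j$ and $t$, in this order, such that
\begin{align*}
&0 \leqs t_0<d_1, && t_0a \equiv n'-B \pmod{d_1}, \\
&1 \leqs j \leqs T, && s_0+s_1+t_0+2j \equiv 1 \pmod{T}, \\
&t \in \{t_0+j,\;t_0+j+d_1\}, && n'-B-t \not\equiv 0 \pmod{q}.
\end{align*}
The second choice is possible because $T$ is odd. Subtract from $n'$ the sum of $t$ distinct unused primes of $R_0$ in the class $a$, and call the result $n''$. Then
\[
n''-B \equiv -ja \pmod{d_1}, \qquad n''-B \not\equiv 0 \pmod{q}.
\]
Hence the conditions
\begin{equation}\label{e:p}
p \equiv -a \pmod{d_1}, \qquad jp \equiv n''-B \pmod{q^J}
\end{equation}
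define an invertible class modulo $d_1q^J$. Let $p_0$ be its representative between $d_1q^J$ and $2d_1q^J$. By Proposition \ref{p:nt}(iii) there is a prime $p \equiv p_0 \pmod{d_1q^{J+1}}$ with
\[
q<p_0 \leqs p \leqs (d_1q^{J+1})^{\Lambda} \leqs x^{C-6}.
\]

Put $N=n''-jp$. Then $N \equiv B \pmod M$ by \eqref{e:p}, and
\[
0 \leqs n'-N \leqs 3d_1x+Tx^{C-6} \leqs x^C.
\]
By $(**)$, $N$ is an $s_0$-sum over $R_1 \cup R_2$. It follows that $n-jp$ is an $s$-sum over $R$, where $s=s_0+s_1+t$. This gives \eqref{e:dec} and property (ii), while (iii) follows from \eqref{e:R}. The number $j+s$ is bounded, and as $T$ divides $d_1$ we have
\[
j+s \equiv s_0+s_1+t_0+2j \equiv 1 \pmod T.
\]
Finally, $q \geqs x^{1/3}>n^{1/(4C)}$ for large $n$. So the theorem holds for a sufficiently large constant $K$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:main}}

We first attach a group to any decomposition \eqref{e:dec} in which $p$ is prime and $m_1,\ldots,m_s$ are pairwise coprime. Take the vertex set $\Omega$ to be the disjoint union of $k=j+s$ \emph{blocks}, namely $j$ copies of $\F_p$ and the rings $\Z_{m_1},\ldots,\Z_{m_s}$. Let $P=\F_p^{\,j}$ act by independent translations on the copies of $\F_p$, and trivially on the other blocks. Let $\sigma$ act as multiplication by a primitive root on each copy of $\F_p$, and as $y \mapsto y+1$ on each $\Z_{m_i}$. Then $\sigma$ normalizes $P$, so
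\[
\Gamma=P\langle\sigma\rangle
\]
has a normal $p$-subgroup with cyclic quotient.

\begin{lem}\label{l:orb}
The orbits of $\Gamma$ on unordered pairs of vertices are as follows:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] for any two distinct blocks, the set of all pairs meeting both;
\item[{\rm (b)}] for each copy of $\F_p$, the set of all pairs inside it;
\item[{\rm (c)}] for each $i$ and each $0 \ne v \in \Z_{m_i}$, the set of pairs in $\Z_{m_i}$ with difference $\pm v$.
\end{itemize}
\end{lem}

\begin{proof}
The group $\Gamma$ induces ${\rm AGL}_1(p)$ on each copy of $\F_p$, and the translation group on each $\Z_{m_i}$. This gives (b) and (c). For (a), note that $P$ is transitive on the product of two distinct copies of $\F_p$, and that $\langle\sigma\rangle$ is transitive on $\Z_{m_i} \times \Z_{m_t}$ for $i \ne t$, by coprimality. On $\F_p \times \Z_{m_i}$, we can move the second coordinate to any value by a power of $\sigma$, and then the first by an element of $P$.
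\end{proof}

The following criterion will also be used for Theorem \ref{t:classical}.

\begin{prop}\label{p:crit}
Let $\C$ be a nontrivial subgraph-closed class and let $\theta$ be admissible. Suppose that, for all sufficiently large primes $q$, the class $\C$ omits every graph $X(m,v)$ such that $r^{\theta}<q$ for all primes $r \mid m$. Then $\C_n$ is evasive for all sufficiently large $n$.
\end{prop}

\begin{proof}
Choose $h$ with $K_h \notin \C$. Let $T$ be given by Lemma \ref{l:par}, and take $K$, $p$, $q$ and the decomposition \eqref{e:dec} from Theorem \ref{t:gold}. For $n$ large, the hypothesis applies to $q$, and
\[
q>\max\{h,\,2^{K^2},\,\beta(1),\ldots,\beta(K)\}.
\]
Every block has more than $q$ elements. Let $\Delta$ be the family of edge sets of the members of $\C$ on $\Omega$, and consider
\[
S=\sum_{G \in \Delta^{\Gamma}}(-1)^{o(G)}.
\]

The $q$-group $Q=Q(m_1)\times\cdots\times Q(m_s)$ acts on $\Omega$, by multiplication on the blocks $\Z_{m_i}$ and trivially on the copies of $\F_p$. By Lemma \ref{l:orb}, it permutes the $\Gamma$-orbits on pairs. So it acts on $\Delta^{\Gamma}$, preserving $o(G)$. Therefore $S$ is congruent modulo $q$ to the sum over those $G \in \Delta^{\Gamma}$ that are fixed by $Q$.

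Let $G$ be such a graph. If $G$ has an edge inside a copy of $\F_p$, then it contains $K_p$. If it has an edge inside $\Z_{m_i}$, with difference $v$, then it contains $X(m_i,v)$. Neither of these graphs lies in $\C$. Hence $G$ is the blow-up of a graph $F$ on the set of $k$ blocks, and $o(G)=e(F)$. Conversely, every such blow-up is invariant under $\Gamma$ and $Q$, and by \eqref{e:beta} it lies in $\C$ if and only if $F \in \C^*$. We conclude that
\[
S \equiv b(k) \pmod q.
\]
Since $k \equiv 1 \pmod T$, the integer $b(k)$ is odd, and so $0<|b(k)| \leqs 2^{K^2}<q$. Thus $S \ne 0$, and $\C_n$ is evasive by Lemma \ref{l:top}.
\end{proof}

To prove Theorem \ref{t:main}, choose $h \geqs 2$ with $K_h \notin \C$ and put $\theta=1-1/(4h)$. This is admissible by Proposition \ref{p:adm}(ii), and the other hypothesis of Proposition \ref{p:crit} holds by Lemma \ref{l:paley}(ii). \hfill$\Box$

\subsection{Proof of Corollary \ref{c:H}}

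The graphs with no subgraph isomorphic to $H$ form a nontrivial subgraph-closed class, and a property is evasive if and only if its negation is. Apply Theorem \ref{t:main} to each of the finitely many possibilities for $H$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:classical}}

For (i), take $\theta=2/3$, which is admissible by Proposition \ref{p:adm}(i). By Lemma \ref{l:paley}(i), the graphs $X(m,v)$ in Proposition \ref{p:crit} have chromatic number at least $q^{1/4}$. So they lie outside $\C$ when $q$ is large, and the proposition applies.

For (ii), let $T$ be as in Lemma \ref{l:par}, and choose $k \in \{T+1,2T+1\}$ with $k \equiv n \pmod 2$. Note that $k \geqs 4$. By \cite{BHP}, the interval $[y-y^{0.525},y]$ contains a prime for all large $y$. Hence there is a prime $p$ with
\[
n^{0.525} \leqs n-p \leqs 2n^{0.525}.
\]
Let $m_4,\ldots,m_{k-1}$ be the first $k-4$ odd primes exceeding $\beta(k)$. The integer
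\[
N=n-p-m_4-\cdots-m_{k-1}
\]
is odd. By Vinogradov's theorem (see \cite[Chapter 3]{Vau}), it has $\gg N^2/\log^3N$ representations as a sum of three primes. Only $O(N)$ of these involve a repeated prime, or a prime below any fixed bound. We can therefore write $n=p+m_1+\cdots+m_{k-1}$, where the $m_i$ are distinct primes exceeding $\beta(k)$.

Define $\Omega$ and $\Gamma$ as before, with $j=1$. Let $E$ be the set of pairs of vertices that do not lie inside any $\Z_{m_i}$, and let $\Delta$ be the family of subsets of $E$ that are edge sets of members of $\C$ on $\Omega$. For large $n$ we have $K_p \notin \C$ and $p \geqs \beta(k)$. By Lemma \ref{l:orb} and \eqref{e:beta}, $\Delta^{\Gamma}$ then consists of the blow-ups of the members of $\C^*_k$ along the blocks. So the sum in Lemma \ref{l:top} equals $b(k)$, which is odd, and $\Delta$ is evasive. An algorithm for $\C_n$ also decides membership of $\Delta$, whence
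\[
D(\C_n) \geqs |E| \geqs \binom{n}{2}-\binom{n-p}{2} \geqs \binom{n}{2}-2n^{1.05}.
\]
This proves (ii). \hfill$\Box$

\vspace{3mm}

We end with a comment on uniformity. For a class omitting $K_h$, the constants $T$ and $K$ in the proof of Theorem \ref{t:main} can be chosen in terms of $h$ alone. The point from which $\C_n$ is shown to be evasive therefore depends only on $h$ and $\beta(1),\ldots,\beta(K)$. It would be interesting to remove the dependence on $\beta$. Every non-empty isomorphism-invariant property of $K_h$-free graphs on $n$ vertices that is preserved by edge deletion has the form $\C_n$ for such a class. So a bound in terms of $h$ alone would give the Aanderaa--Karp--Rosenberg conjecture for all these properties, once $n$ is large in terms of $h$. Our argument does not yield this.

\end{document}
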